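# Exact multipole operators and discontinuous BPS spectra in $N=2$ gauge theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study BPS bound states of any number of dyons in the supersymmetric quantum mechanics that describes them near a wall of marginal stability. Wall-crossing formulas give the number and the spins of the states lost at the wall. We refine them to an identity between operators. When the charges admit no closed cycle of positive symplectic products, all multipole matrix elements between BPS states are given exactly by the cohomology ring of the Higgs branch, for any masses of the constituents. At a distance $t$ from a wall, the multipole of order $l$ grows at most like $t^{-l}$, and we determine the coefficient. For a decay into charges $Q$ and $Q'$, the residue of the dipole is the generator of spin $(|Q\cdot Q'|-1)/2$ on the states that are lost, and vanishes on the others.

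## 1. Introduction

The mass of a BPS particle in a four-dimensional $N=2$ theory is the modulus of its central charge, which is additive. Such a particle can therefore fall apart only on walls in the moduli space where the central charges of its constituents have a common phase. Henningson [1] found from an index theorem that the number of quark-soliton states jumps at such a wall by a factor of $2^{Q\cdot Q'}$, and asked what happens to bound states of dyons.

The counting problem has since been solved. The primitive and semi-primitive formulas [2] are special cases of the Kontsevich-Soibelman formula [3], which has been derived in field theory [4] and from the quantum mechanics of the constituents [5,6]. The contribution of the continuum has also been computed [7]. In this quantum mechanics, Denef [8] matched the ground states with the cohomology of a quiver moduli space $Y$, the Higgs branch, with spin acting as the Lefschetz $SU(2)$.

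Much less is known about the states themselves. For two constituents, one can follow explicit wave functions to the wall [8,9]. For one particle in a fixed monopole background, the position operator projected on the zero modes gives the Nahm matrices, which have poles with $SU(2)$ residues [10]. A general link between Nahm transforms and supersymmetric ground states is described in [11]. For three mutually non-local dyons, expectation values were computed in [12] after a truncation to the classical solution space. We know of no exact matrix elements for three or more mutually non-local dynamical dyons.

Here we compute all multipole matrix elements for any number of dyons. Let $P$ project on the BPS states, and write the relative coordinates as $z=X^1+iX^2$ and $x=X^3$. For a polynomial $f$, the expansion of $f(z-2\zeta x-\zeta^2\bar z)$ in $\zeta$ generates the solid harmonics of these coordinates. We will prove that the BPS states can be identified unitarily with $H^*(Y)$, equipped with its Hodge inner product, in such a way that
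$$P\,f(z-2\zeta x-\zeta^2\bar z)\,P=e^{\zeta\Lambda}\,f\,e^{-\zeta\Lambda}.\tag{1.1}$$
On the right, $f$ acts by cup product and $\Lambda$ is the dual Lefschetz operator. The limit of (1.1) at a wall is an operator version of the wall-crossing formula, and comparing dimensions returns the result of [1].

Our statements are exact for the Hamiltonian of section two, which treats the dyons as point particles with a flat kinetic term. We do not estimate the corrections to this description in the field theory. The number of states, which we obtain along the way, is not new.

Section two sets up the model and its analytic properties, and section three proves (1.1). Section four treats the limit at a wall, and section five works out a system of three dyons.

## 2. $N=4$ supersymmetric dyon mechanics

Consider $n$ dyons with charge vectors $Q_p$. With the centre of mass removed, their positions form a point $\vec X\in V\otimes\mathbf R^3$. Here $V=\mathbf R^n/\mathbf R(1,\dots,1)$ has dimension $k=n-1$ and carries the Euclidean metric defined by the masses. We put $\rho=|\vec X|$. A linear form $u\in V^*$ defines a three-vector $\vec X_u$, with components $z_u,x_u$ and length $r_u$.

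For each ordered pair with $Q_p\cdot Q_q>0$, we take $Q_p\cdot Q_q$ copies of the form $x_p-x_q$. We call the resulting list $\ell_1,\dots,\ell_M$ and abbreviate a subscript $\ell_I$ to $I$. The moduli enter through a form $\theta=\sum_p\theta_px_p\in V^*$, which measures the misalignment of the central charges. We make two assumptions.

- **(A)** There is a $\xi\in V$ with all $\ell_I(\xi)\ge1$. Equivalently, there is no closed cycle of positive products. This is automatic when the charges lie in a strictly convex cone of a rank two lattice.
- **(B)** The form $\theta$ lies in no proper subspace spanned by some of the $\ell_I$, i.e. we are not on a wall.

The wave functions are sections of the product of the $M$ unit Dirac monopole bundles in the variables $\vec X_I$. With $a,b$ labelling an orthonormal basis of $V$, the potential and the connection obey
$$U_v=\sum_I\frac{\ell_I(v)}{2r_I}-\theta(v)\quad(v\in V),\qquad[\nabla^i_a,\nabla^j_b]=-i\epsilon^{ijl}\partial^l_aU_b.\tag{2.1}$$
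There are fermionic creation operators $\lambda^\alpha_a$, $\alpha=1,2$, with adjoints $\bar\lambda_{a\alpha}$, and we let $R$ be the fermion number minus $k$. Repeated indices are summed. The supercharges [8] are
$$\mathcal Q_\alpha=\lambda^\beta_a(\vec\sigma\cdot\vec\nabla_a-U_a)_{\beta\alpha},\qquad\{\mathcal Q_\alpha,\mathcal Q_\beta\}=0,\qquad\{\mathcal Q_\alpha,\mathcal Q_\beta^\dagger\}=\delta_{\alpha\beta}H,\tag{2.2}$$
where $H=-\nabla^2+U_aU_a-2\lambda_a\vec\sigma\bar\lambda_b\cdot\vec\partial_aU_b$ is twice the Hamiltonian. Thus $H=D^2$ with $D=\mathcal Q_1+\mathcal Q_1^\dagger$, and the space of BPS states is $\mathcal H=\ker D$. Both $R$ and the angular momentum
$$\vec J=-i\vec X_a\times\vec\nabla_a+\sum_I\frac{\vec X_I}{2r_I}+\frac12\lambda_a\vec\sigma\bar\lambda_a$$
commute with $H$.

We will use two algebraic facts. For the first, put $S_\alpha=\lambda^\beta_a(\vec\sigma\cdot\vec X_a)_{\beta\alpha}$ and $E=\vec X_a\cdot\vec\nabla_a+3k/2$, which is anti-Hermitian. Then
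$$\{\mathcal Q_\alpha,S_\beta^\dagger\}=\big[(\vec\sigma\cdot\vec X_a)(\vec\sigma\cdot\vec\nabla_a-U_a)\big]_{\beta\alpha}+\lambda_a^\gamma\bar\lambda_{a\delta}\,\vec\sigma_{\gamma\alpha}\cdot\vec\sigma_{\beta\delta},$$
and a Fierz rearrangement of the last term gives
$$\{\mathcal Q_\alpha,S_\beta^\dagger\}=\delta_{\alpha\beta}\left(E+\tfrac32R\right)-\vec\sigma_{\beta\alpha}\cdot(\vec J-\vec X_\theta).\tag{2.3}$$
The second is $\{D,v_a(\lambda^1_a+\bar\lambda_{a1})\}=-2U_v$, which implies
$$\langle\psi,U_v\psi\rangle\le|v|\,\|\psi\|\,\|D\psi\|.\tag{2.4}$$
With $v=\xi$, this bounds $\int|\psi|^2/r_I$ in terms of the graph norm of $D$. By Rellich's theorem, sets bounded in that norm are then locally precompact in $L^2$.

We will also need auxiliary systems, in which only some of the $\ell_I$ are kept, or in which $\vec X_I$ is shifted to $\vec X_I-b_I\vec e_3$. They still obey (2.2) and (2.4), and the analytic results of this section include them.

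We first show that no boundary condition has to be chosen where dyons collide: *$D$ is essentially self-adjoint on smooth wave functions with compact support away from the loci $r_I=0$.* The commutator of $D$ with a function $\chi$ has pointwise norm $|d\chi|$, so the question is local. Near a collision, and in a suitable gauge, $D$ is a bounded perturbation of a sum of two anticommuting operators. One is the free Dirac operator along the collision locus. The other is the operator $D$ of the colliding subsystem with $\theta=b=0$.

It is therefore enough to treat a scale invariant system whose $\ell_I$ span $V^*$. By induction on $k$, we may assume the claim away from $\rho=0$. In polar coordinates
$$D=\hat c\left(\partial_\rho+\frac{(3k-1)/2-\mathcal K}{\rho}\right),\qquad\hat c=[D,\rho],$$
where $\mathcal K$ acts on the unit sphere and anticommutes with $\hat c$. It is essentially self-adjoint by the inductive hypothesis, and has discrete spectrum by local compactness. Separation of variables shows that $D$ is essentially self-adjoint unless $\mathcal K$ has an eigenvalue in $(-\frac12,\frac12)$ [13]. Such an eigenvalue would give a solution of
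$$D\phi=0,\qquad E\phi=\mu\phi,\qquad0<\mu<1,$$
which lies locally in the domain of $D$ away from the origin. Since $\hat c$ reverses both $\mathcal K$ and $(-1)^R$, we may take $R$ to be even on $\phi$.

We exclude this by a superconformal unitarity argument. (See [14] for such bounds and for the two-centre case.) By (2.3), positivity of the anticommutator of $\mathcal Q_\alpha\pm S_\alpha$ with its adjoint gives
$$H+\rho^2\ge3|R|+2|J_3|.$$
Suppose that $\phi'$ has the same local regularity as $\phi$, with $H\phi'=0$ and $E\phi'=\mu'\phi'$, where $0<\mu'<2$ and $\mu'\ne1$. Put $\nu=\max(\mu',2-\mu')$. Then $\rho^{\nu-\mu'}e^{-\rho^2/2}\phi'$ is an eigenfunction of $H+\rho^2$ with eigenvalue $2\nu$, and it belongs to the form domain because $\nu>1$. Every component of $\phi'$ therefore satisfies
$$3|R|+2|J_3|<4.\tag{2.5}$$

In particular, $\phi$ has $R=0$. Hence $\mathcal Q_1\phi$ and $\mathcal Q_1^\dagger\phi$ vanish separately, and we may take $\phi$ to have a definite $J_3=j$. Since $[H,S_1]=-2\mathcal Q_1$, both $S_1\phi$ and $S_1^\dagger\phi$ are solutions of the type $\phi'$, with $\mu'=\mu+1$. (Their regularity follows from (2.3).) They have $|R|=1$ and $J_3=j\pm\frac12$. If $j\ge0$, then (2.5) forces $S_1\phi=0$, and the adjoint of (2.3) gives $\mu=-j$. If $j\le0$, it forces $S_1^\dagger\phi=0$, and (2.3) gives $\mu=j$. Both contradict $\mu>0$.

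Next we show that *$D$ is Fredholm and its zero modes decay exponentially.* Call a subset $K$ of the list *binding* if $\theta$ lies in the cone spanned by its members. By (B), a binding set spans $V^*$. Take a smooth $h$ equal to $0$ on $[0,1]$ and to $\pi/2$ on $[2,\infty)$, and put
$$\chi_K=\prod_{I\in K}\cos h(r_I/L)\prod_{I\notin K}\sin h(r_I/L).$$
Then $\sum_K\chi_K^2=1$, and
$$\|D\psi\|^2=\sum_K\|D\chi_K\psi\|^2-O(L^{-2})\|\psi\|^2.\tag{2.6}$$
If $K$ is not binding, Farkas' lemma gives a $v$ with $\theta(v)=-1$ and $\ell_I(v)\ge0$ for $I\in K$. On the support of $\chi_K$ we then have $U_v\ge1-O(1/L)$. For large $L$, (2.4) yields
$$\|D\chi_K\psi\|\ge c\,\|\chi_K\psi\|,\tag{2.7}$$
with $c>0$ independent of $L$ and of the shifts $b$. If $K$ is binding, $\chi_K$ has compact support. So $\|D\psi\|\ge c'\|\psi\|$ for $\psi$ supported outside a large ball, and local compactness gives the Fredholm property. Applying this bound to a zero mode, cut off in the ball and multiplied by $e^{\epsilon\min(\rho,\rho_0)}$, and letting $\rho_0\to\infty$, gives the decay. The same choice of $v$ shows that $D$ is invertible for the subsystem defined by a non-binding set.

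Finally, we pass to a holomorphic gauge. Identify $\lambda^1_a$ and $2\lambda^2_a$ with $dx_a$ and $d\bar z_a$. On the set where all $z_I\ne0$, write $\psi=W^{1/2}g$ with $g$ a differential form. Then $\mathcal Q_1$ acts on $g$ as $\delta$, where
$$W=e^{-2\theta(x)}\prod_I\frac1{r_I-x_I},\qquad\delta=d_x+\bar\partial_z.\tag{2.8}$$
In this gauge, $J_3$ is $(\deg g-M)/2$ plus the charge of $g$ under phase rotations of $z$. The omitted set has real codimension two, so it is removable for a first order equation between $L^2$ functions.

By essential self-adjointness, $\mathcal Q_1$ has only one closed extension. The Hodge theorem for Hilbert complexes [15] then identifies $\mathcal H$ with the cohomology of the complex $L^2(W)$ of forms for which $g$ and $\delta g$ are square integrable with weight $W$. Because the zero modes decay exponentially, $P$ annihilates $\delta g$ even if $g$ and $\delta g$ are square integrable only after division by a power of $1+\rho$.

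## 3. The BPS spectrum

Take the Hermitian part of (2.3) between two zero modes. The left-hand side vanishes, so on $\mathcal H$
$$R=0,\qquad\vec J=P\vec X_\theta P.\tag{3.1}$$
The second equation is the exact counterpart of a relation known for classical configurations [12].

For a polynomial $f$ on $V_{\mathbf C}$, let $T(f)=Pf(z)P$. Multiplication by $f(z)$ commutes with $\delta$, and $P$ annihilates exact forms, so
$$T(f)T(f')=T(ff').$$
Suppose that $K$ is not binding, and let $W_K$ be the weight of the corresponding subsystem. A zero mode $g$ belongs to $L^2(W_K)$, since $W_K/W$ is polynomially bounded. That complex has no cohomology, so $g=\delta g'$ with $g'\in L^2(W_K)$. Now put $f=\prod_{I\notin K}z_I$. We have
$$|f|^2W=W_K\prod_{I\notin K}(r_I+x_I),$$
so $fg=\delta(fg')$ is annihilated by $P$. We conclude that $T$ makes $\mathcal H$ a module over
$$\mathcal A=\mathbf C[z]\Big/\Big(\prod_{I\notin K}z_I\ :\ K\text{ not binding}\Big).\tag{3.2}$$

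This is the cohomology ring [16] of the Higgs branch
$$Y=\Big\{\varphi\in\mathbf C^M:\sum_I|\varphi_I|^2\ell_I=\theta\Big\}\Big/U(1)^k.$$
If there is no binding set, $Y$ is empty and $\mathcal H=0$. Otherwise $Y$ is a smooth projective toric variety of complex dimension $d=M-k$, with Kähler class $\omega=z_\theta$. The dimension of $\mathcal A$ is the number of binding bases of $V^*$ in the list, since these label the vertices of its polytope. We grade $\mathcal A$ by polynomial degree. By (3.1), $J_+=T(\omega)$.

We will show that $\mathcal H$ is a free module of rank one. The first step is the bound
$$\dim\mathcal H\le\dim\mathcal A.\tag{3.3}$$
Consider first $k=M=1$ and $\theta>0$. Here $T(z)=0$, so every zero mode has spin zero and $R=0$. There is one spinor monopole harmonic of spin zero, and the radial equation has the single solution $r^{-1/2}e^{-\theta r}$. Consider next the subsystem given by a binding basis $B$. Its cohomology does not depend on the metric of $V$, since different metrics give equivalent norms. In the metric which makes $B$ orthonormal, it is a product of $k$ copies of the preceding case. It therefore has exactly one zero mode $\psi_B$ in any metric.

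The cohomology of the full system is unchanged by the shifts $b_I$. To see this, let $\tau_sg(x,z)=g(x+s\xi,z)$. Each factor $(r_I-x_I)^{-1}$ increases with $x_I$. By (A), $\tau_s$ is thus bounded on either complex for $s\ge0$, and maps each of the two complexes boundedly into the other once $s\ge\max|b_I|$. It is homotopic to the identity on either complex, through $\int_0^s\iota_\xi\tau_{s'}\,ds'$. The two cohomologies are therefore isomorphic.

We can now localize, as in [17]. Choose $b$ so that no linearly dependent set of the hyperplanes $x_I=b_I$ has a common point. Fix a large $L$ in (2.6), and then scale $b$ by a large factor. Only independent sets $K$ have $\chi_K\ne0$, and the non-binding ones obey (2.7). On the support of $\chi_B$ for a binding basis $B$, all other monopoles are far away. In a suitable gauge, $D$ differs there from the operator of the subsystem $B$ by an arbitrarily small bounded term. So (2.7) also holds for $B$, with a new constant, provided that $\chi_B\psi\perp\psi_B$. By (2.6), a zero mode satisfying all these orthogonality conditions vanishes. This proves (3.3).

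The second step is to construct a state with $J_3=-d/2$. Choose a smooth map $\sigma:V_{\mathbf C}\to V$, invariant under phase rotations and with bounded first derivatives, such that
$$\ell_I(\sigma(z))\le-1\ \text{ whenever }|z_I|\le1,\qquad\theta(\sigma(z))\ge c|z|-C\tag{3.4}$$
for some $c,C>0$. To find one, cover the unit sphere of $V_{\mathbf C}$ by small phase invariant patches. By (B), each patch has a vector $v$ with $\theta(v)=1$ that is annihilated by every $\ell_I$ for which $z_I$ vanishes somewhere on the closure of the patch. Glue these to a function $v(z/|z|)$ by a partition of unity. Then take $\sigma=-\xi+\tilde h(|z|)\,v$, where $\tilde h$ vanishes on a long initial interval and equals $|z|$ at large argument.

Let $\beta$ be a smooth $k$-form on $V$ of integral one, supported where all $|\ell_I|<\frac12$. Pull it back by $(x,z)\mapsto x-\sigma(z)$ and drop the terms containing $dz$. The result $g_0$ is $\delta$-closed and has $J_3=(k-M)/2=-d/2$. On its support, $r_I-x_I\ge\min(1,1/(2r_I))$ and $\rho=O(1+|z|)$. The weight $W$ thus decays exponentially there, and $g_0\in L^2(W)$. Its class is independent of $\beta$ by the compactly supported Poincaré lemma. It is independent of $\sigma$ because the conditions (3.4) are convex, so that linear interpolation gives a homotopy obeying the same estimates.

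This class is not zero. If it were, $g_0$ would also be orthogonal to $\psi_B$ in the subsystem of a binding basis $B$, since $W_B/W$ is polynomially bounded. In that subsystem we may take $\sigma$ and $\beta$ of product form, which reduces the question to $k=M=1$. There $g_0=\delta F$ with $F=\int_{-\infty}^{x-\sigma(z)}\beta$. Suppose that also $g_0=\delta F'$ with $F'\in L^2(W)$. Then $F-F'$ is independent of $x$. It must vanish, since $F=0$ and $W$ grows exponentially as $x\to-\infty$. But $F=1$ near the positive $x$-axis, where $W\sim|z|^{-2}$ is not integrable. This is a contradiction.

We thus have a non-zero state $\psi_0=PW^{1/2}g_0$ with $J_3=-d/2$. Rotation invariance requires
$$T(\omega^d)\psi_0=J_+^d\psi_0\ne0.$$
By Poincaré duality, every non-zero ideal of $\mathcal A$ contains the top degree. The annihilator of $\psi_0$ is therefore zero, and by (3.3) the map $f\mapsto T(f)\psi_0$ is an isomorphism $\mathcal A\to\mathcal H$.

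Under this isomorphism, $J_+=\omega$ and $J_3=\deg-d/2$. Hence $J_-$ is the unique operator of degree $-1$ with $[\omega,J_-]=2J_3$, namely the dual Lefschetz operator $\Lambda$. The coordinates transform as
$$e^{\zeta J_-}z\,e^{-\zeta J_-}=z-2\zeta x-\zeta^2\bar z,$$
and $P$ commutes with $\vec J$. Conjugating $Pf(z)P=f$ now gives (1.1).

It remains to find the inner product. The operator $*=i^{-d}e^{i\pi J_1}$ is a unitary involution. If $p$ has degree $q$ and $\Lambda p=0$, the representation theory of $SU(2)$ gives
$$*\,\omega^rp=(-1)^q\frac{r!}{(d-2q-r)!}\,\omega^{d-2q-r}p.$$
This is Weil's formula for the Hodge star. The rotation exchanges $z$ and $\bar z$, so $T(f)^\dagger=*T(\bar f)*$, where $\bar f$ has the conjugate coefficients. Moreover, the inner product with $*\psi_0$ picks out the top degree component of a state. After normalizing $\psi_0$, we obtain
$$\langle f,f'\rangle=\int_Y\bar f\,{*f'}.\tag{3.5}$$
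This completes the proof of the statement made in the introduction. The masses enter neither (3.5) nor the right-hand side of (1.1).

Two special cases are worth recording. The term linear in $\zeta$ gives the dipole operator
$$Px_uP=\tfrac12[z_u,\Lambda].$$
In the state $\omega^d$ of highest spin, we have $\Lambda^l\omega^d=\frac{l!\,d!}{(d-l)!}\omega^{d-l}$. The coefficient of $\zeta^l$ in $(z_u-2\zeta x_u-\zeta^2\bar z_u)^l$ is $(-2r_u)^lP_l(\cos\vartheta_u)$, where $\vartheta_u$ is the polar angle of $\vec X_u$. All moments in this state are therefore derivatives of the volume of the Higgs branch in the direction $u$:
$$\big\langle r_u^lP_l(\cos\vartheta_u)\big\rangle=\frac{\partial_u^l\mathcal V}{2^l\,\mathcal V},\qquad\mathcal V(\theta)=\int_Y\frac{\omega^d}{d!}.\tag{3.6}$$
For two dyons with $Q\cdot Q'=\kappa$, we have $\mathcal V\propto\theta^{\kappa-1}$. Equation (3.6) then agrees with direct integration of the known density $r^{\kappa-2}e^{-2\theta r}(1+\cos\vartheta)^{\kappa-1}$ [8].

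Identical dyons are included as long as (B) holds. For hypermultiplet constituents, the physical wave functions are the forms $g$ invariant under permutations of identical particles. A permutation multiplies $\int\beta$, and hence $\psi_0$, by its sign. The physical states thus form the antisymmetric part of $\mathcal A$. This is the cohomology of the non-abelian quiver moduli space, multiplied by the Vandermonde determinants [18]. Equation (1.1) holds on this subspace for every symmetric $f$.

## 4. The discontinuity

Let $\theta=\theta_0+t\eta$, where $\theta_0$ and $\eta$ are rational and (B) holds for small $t>0$. The point $\theta_0$ may lie on any number of walls. There is a projective morphism from $Y$ to the quotient $Y_0$ at $\theta_0$, and $\omega_0=z_{\theta_0}$ is the pull-back of an ample class [19].

This morphism defines the perverse filtration $\mathcal A_{\le m}$, where we let $m\in\frac12\mathbf Z$ be half the perverse degree. We use three of its properties [20].

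1. Classes pulled back from $Y_0$ preserve the filtration, and any class $z_u$ raises $m$ by at most one.
2. The intersection form vanishes on $\mathcal A_{\le m}\times\mathcal A_{\le m'}$ for $m+m'<0$, and pairs the graded pieces $m$ and $-m$ perfectly.
3. On the associated graded space, $z_\eta$ satisfies hard Lefschetz for the grading $m$, and $\omega_0$ does so for the grading $J_3-m$.

The associated graded space therefore carries two commuting $SU(2)$ algebras $\vec j$ and $\vec j'$. They are defined by $j_+=z_\eta$, $j_3=m$, and by $j'_+=\omega_0$, $j'_3=J_3-m$. For $f$ homogeneous of degree $l$, let $\hat f$ be the operator induced by $f$ that raises $m$ by $l$. It commutes with $j'_+$ and $j'_3$, and hence with $j'_-$.

We now rescale, as in the asymptotic theory of Hodge structures [21]. Choose a splitting of the filtration compatible with the degree, and multiply the basis vectors at level $m$ by $t^m$. A matrix element from level $m$ to level $m'$ acquires a factor $t^{m-m'}$. By property 1,
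$$\omega\to j'_++j_+,\qquad t^lf\to\hat f\qquad(t\to0^+).$$
The operator $\Lambda$ solves the linear equation $[\omega,\Lambda]=2J_3$, whose solution of degree $-1$ is still unique in the limit. So $\Lambda\to j'_-+j_-$, and $*$ converges as well. By property 2, the intersection form has a non-degenerate limit. The inner product (3.5) thus converges to a non-degenerate form, which is necessarily positive, and convergence in the rescaled basis is convergence in a suitable orthonormal basis. From (1.1) we obtain
$$\lim_{t\to0^+}t^l\,P\,f(z-2\zeta x-\zeta^2\bar z)\,P=e^{\zeta j_-}\,\hat f\,e^{-\zeta j_-}.\tag{4.1}$$
This is the operator wall-crossing formula. In particular, $tP\vec X_\eta P\to\vec j$. The residue of the dipole is the relative Lefschetz $SU(2)$, and the remainder $\vec j'$ of the angular momentum is the limit of $P\vec X_{\theta_0}P$. If $\theta_0$ and $\eta$ are invariant under permutations of identical dyons, we can choose an invariant splitting. Then (4.1) restricts to the physical states, so it also covers decays into non-primitive charges.

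At a generic point of a single wall, the dyons separate into two clusters with total charges $Q$ and $Q'$, labelled so that $\kappa=Q\cdot Q'\ge0$. Let $v\in V$ be the unit displacement of the first cluster relative to the second, and take $\eta(v)=1$. Let $n_\pm$ be the number of forms with $\ell_I(v)=\pm1$, so that $\kappa=n_+-n_-$.

The Higgs branches $Y_\pm$ on the two sides map to $Y_0$ with fibres $\mathbf P^{n_\pm-1}$ over the product $Z$ of the Higgs branches of the clusters. They map isomorphically elsewhere [19]. If $n_-=0$, then $Y_-$ is empty and $Y_0=Z$. Otherwise $Z$ has codimension $n_++n_--1>2(n_--1)$, so $Y_-$ is a small resolution and computes the intersection cohomology of $Y_0$. Comparing the cohomology of the fibres, we see that the decomposition theorem [20] for $Y_+$ contains $\kappa$ further copies of $H^*(Z)$. They lie at $m=-(\kappa-1)/2,\dots,(\kappa-1)/2$. The associated graded space is therefore
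$$\mathcal H_-\ \oplus\ \big(\mathcal H_Q\otimes\mathcal H_{Q'}\otimes\mathbf C^\kappa\big),\tag{4.2}$$
where $\mathcal H_-$ is the spectrum for $t<0$, and $\mathcal H_Q,\mathcal H_{Q'}$ are the spectra of the clusters. By property 3, $\vec j$ vanishes on the first summand and acts with spin $(\kappa-1)/2$ on $\mathbf C^\kappa$.

Forms $u$ with $u(v)=0$ are tangent to the wall, so their classes come from $Y_0$. It follows that $\hat f=f(v)\,j_+^l$, and (4.1) becomes
$$\lim_{t\to0^+}t^l\,P\,f(z-2\zeta x-\zeta^2\bar z)\,P=f(v)\,\big(j_+-2\zeta j_3-\zeta^2j_-\big)^l.\tag{4.3}$$
The dimensions in (4.2) give the primitive wall-crossing formula. For $\kappa\ge2$, equation (4.3) also identifies the states that are lost: they form the orthogonal complement of the common kernel of the dipole residues. For $\kappa=1$, the residues vanish.

When $\theta_0=0$, the space $Y_0$ is a point, $m=J_3$, and (4.1) holds without taking a limit. This is the situation of [1]. Take a soliton, labelled $0$, and $a$ mutually local quarks, each with product $\kappa$ with the soliton, and put $\theta=t\sum_p(x_p-x_0)$. There are no bound states for $t<0$. For $t>0$, (3.2) is the tensor product of $a$ copies of $\mathbf C[z]/(z^\kappa)$, and
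$$P(\vec X_p-\vec X_0)P=\vec j_p/t,$$
where $\vec j_p$ has spin $(\kappa-1)/2$. This is exact for any soliton mass, although recoil couples the quarks to each other. Fermi statistics leaves $\binom\kappa a$ states, and the sum over $a$ is the factor $2^\kappa$.

## 5. The three-dyon case

Let $Q_1\cdot Q_2=a$, $Q_2\cdot Q_3=b$ and $Q_1\cdot Q_3=c$ be positive, and write $\theta=s(x_1-x_2)+s'(x_2-x_3)$ with $s,s'>0$. The volume of the polytope of $Y$ is
$$\mathcal V=\int_0^{\min(s,s')}\frac{(s-y)^{a-1}(s'-y)^{b-1}y^{c-1}}{(a-1)!\,(b-1)!\,(c-1)!}\,dy.$$
Its derivatives give all intersection numbers, and hence all multipole operators. At $t=s-s'=0$ there is a wall, where the second dyon separates from the other two with $Q\cdot Q'=a-b$.

As an illustration, take $a=3$ and $b=c=1$. For $t<0$, the Higgs branch is $\mathbf P^3$. There is a single multiplet of spin $3/2$, on which $P(\vec X_1-\vec X_2)P=\vec J/s$.

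For $0<t<s$, the Higgs branch is $\mathbf P^3$ blown up in a point. With $h=z_1-z_3$ and $e=z_2-z_3$, we have
$$he=0,\qquad\int h^3=\int e^3=1,\qquad\omega=sh-te,\qquad\mathcal V=\frac{s^3-t^3}6.$$
There is now also a doublet, generated by the primitive class $p=t^2h-s^2e$. By (3.5), $\|p\|^2=-\int\omega p^2=st(s^3-t^3)$.

Within each multiplet, the projection of $\vec X_1-\vec X_2$ is a multiple $g\vec J$ of the angular momentum. From (3.6) for the quartet, and from $g=\int(h-e)p^2\big/\int\omega p^2$ for the doublet, we find
$$g_{3/2}=\frac{s^2-t^2}{s^3-t^3},\qquad g_{1/2}=\frac{s^4-t^4}{st\,(s^3-t^3)}.$$
The transition element between the two multiplets follows from $\int\omega p(h-e)=-st(s-t)$:
$$\Big|\big\langle\tfrac12,-\tfrac12\big|\,z_1-z_2\,\big|\tfrac32,-\tfrac32\big\rangle\Big|=\frac{\sqrt{6st}}{s^2+st+t^2}.$$

These expressions are exact throughout the chamber and for all three masses. As $t\to0^+$, the dipole of the quartet joins continuously onto its value on the other side. The dipole of the doublet diverges as $\vec J/t$, in agreement with (4.3), and the transition element vanishes as $\sqrt t$.
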